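# Near-palindromes in a stream by counting repeated fingerprints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorescu, Sadeqi Azer and Zhou showed that a longest palindrome with at most $d$ mismatches can be approximated within a factor $1+\varepsilon$ in one pass, with space and update time near-linear in $d$. We give a short, elementary proof with better bounds than theirs. To test a substring, we fingerprint its residue classes modulo a few primes, count the values that repeat often, and check their sum.

## 1. Introduction

A string $S_1\cdots S_n$ arrives one symbol at a time. A substring is a *$d$-near-palindrome* if its Hamming distance from its reverse is at most $d$. Let $\ell_{\max}$ be the greatest length of such a substring.

We use the usual word RAM with $\Theta(\log n)$-bit words. The parameters $n\ge2$ and $1\le d\le n$ are known in advance, and symbols are nonnegative integers of magnitude $n^{O(1)}$. As in [GSZ], the primes and the fingerprint base are chosen before the stream starts, and a substring is reported by its location. Logarithms are to base 2.

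**Theorem 1.** *For every $\varepsilon>0$ there is a one-pass algorithm that, with probability at least $1-1/n$, returns a $d$-near-palindrome of length at least $\ell_{\max}/(1+\varepsilon)$ together with its mismatched positions. It uses $O((1+1/\varepsilon)\,d\log^5 n)$ bits of space and $O((1+1/\varepsilon)\,d\log^5 n)$ worst-case time per symbol.*

### Previous results

The main theorem of Grigorescu, Sadeqi Azer and Zhou [GSZ, Theorem 1.1] gives the same guarantee with

$$O\!\left(\frac{d\log^7 n}{\varepsilon\log(1+\varepsilon)}\right)\text{ bits}\qquad\text{and}\qquad O\!\left(\frac{d\log^6 n}{\varepsilon\log(1+\varepsilon)}\right)\text{ time per symbol.}$$

Theorem 1 improves both bounds for $0<\varepsilon\le1$, the range of the checkpoint scheme of Berenbrink et al. [BEMS] that they use. It also implies both bounds for larger $\varepsilon$, as long as their checkpoint count $\log n/(\varepsilon\log(1+\varepsilon))$ is $\Omega(1)$. Some upper limit on $\varepsilon$ is implicit in their statement, since the displayed bounds tend to zero as $\varepsilon\to\infty$.

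Their proof adapts the $k$-mismatch structure of Clifford et al. [CFPSS] and has two stages. The first uses fingerprints of residue classes modulo random primes to reject substrings with at least $2d$ mismatches. The second splits every class again, by a second family of primes, to detect and locate isolated mismatches.

A later route uses the algebraic sketch of Clifford, Kociumaka and Porat [CKP]. Bathie, Kociumaka and Starikovskaya [BKS, Theorem 3.2] applied it to recognise near-palindromic prefixes. Combining it with checkpoints gives $O(d\log^2 n/\varepsilon)$ bits for $\varepsilon\le1$. This is the best space bound I know, and that route is also faster than Theorem 1.

However, that derivation is short only when the decoder is a black box. The decoder recovers mismatches from power sums, as in Reed–Solomon decoding. It must compute an error-locator polynomial, factor it, and solve for the error values. Meeting the required update time means doing all of this in time near-linear in $d$, which calls for fast polynomial algorithms.

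### What is new

The contribution is a simpler proof. We show that **a single level of residue-class fingerprints already determines the mismatches**, and that one rule handles substrings with few mismatches and with many. This removes from [GSZ] the second family of primes, the distance-estimation stage, the sliding window, and the reduction from odd to even lengths. It also needs no algebraic decoder: the decision takes one sort and one checksum.

The ingredients have the following sources.

- Fingerprints are due to Karp and Rabin [KR]. They are applied to residue classes in [PP, CFPSS].
- Recognising a single term by a value that repeats modulo many primes comes from sparse polynomial interpolation. It is the *diversification* method of Giesbrecht and Roche [GR], in the voting form of Arnold, Giesbrecht and Roche [AGR].
- Those interpolation algorithms assume sparsity. We replace the assumption by a final fingerprint check, a standard device also used in [CKP]. Here the check needs no additional stored data.
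- Our checkpoints are a plain dyadic version of those in [BEMS, GMSU].

No result from these papers is used below. We need only four textbook facts: the $k$-th prime is $O(k\log k)$; Bertrand's postulate; the Chinese remainder theorem; and the fact that a nonzero polynomial of degree at most $n$ over a field has at most $n$ roots.

## 2. Testing a substring

Write $(a,b]=\{a+1,\dots,b\}$. With $s=a+b+1$, the set of *mismatches* of this interval is

$$D=\{i\in(a,b] : S_i\ne S_{s-i}\}.$$

The interval is a $d$-near-palindrome exactly when $|D|\le d$.

**Lemma 2.** *One can maintain a randomised sketch $\sigma_t$ of $S_1\cdots S_t$, using $O(d\log^3 n)$ words and $O(\log n)$ time per symbol, that supports the following test. Given $(a,\sigma_a)$ and $(b,\sigma_b)$, the test decides whether $(a,b]$ is a $d$-near-palindrome and, if so, lists its mismatches. It takes $O(d\log^4 n)$ time and $O(d\log^3 n)$ words. With probability at least $1-1/n$, it is correct for all $0\le a<b\le n$ simultaneously.*

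### The sketch

Let $L=\lceil\log n\rceil$. Any $L$ distinct primes have product at least $2^L\ge n$. Hence

$$\text{two distinct positions in }\{1,\dots,n\}\text{ are congruent modulo fewer than }L\text{ primes.}\tag{1}$$

Fix a prime $q=n^{O(1)}$ larger than $25n^8$ and larger than every symbol. Choose, independently and uniformly at random,

- a set $P$ of $4L$ distinct primes from among the first $8dL$ primes, and
- a nonzero element $r\in\mathbb F_q$.

For each $p\in P$ and each residue $c$ modulo $p$, the sketch $\sigma_t$ stores two elements of $\mathbb F_q$:

$$F_t(p,c)=\sum_{\substack{1\le i\le t\\ i\equiv c\ (\mathrm{mod}\ p)}}S_i\,r^{i},\qquad B_t(p,c)=\sum_{\substack{1\le i\le t\\ i\equiv c\ (\mathrm{mod}\ p)}}S_i\,r^{-i}.$$

### The test

Fix an interval $(a,b]$, with $s$ and $D$ as above. Define the *classes* $D_{p,c}$, and the *fingerprint* $h(A)$ of a set $A\subseteq D$, by

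$$D_{p,c}=\{i\in D: i\equiv c \pmod p\},\qquad h(A)=\sum_{i\in A}(S_i-S_{s-i})\,r^i.$$

The difference $S_i-S_{s-i}$ is zero for $i\in(a,b]\setminus D$, and the reflection $i\mapsto s-i$ permutes $(a,b]$. Therefore

$$h(D_{p,c})=\big(F_b(p,c)-F_a(p,c)\big)-r^s\big(B_b(p,s-c)-B_a(p,s-c)\big).$$

So from $\sigma_a$ and $\sigma_b$ we can compute the table of all values $h(D_{p,c})$, with one row for each $p\in P$. Every row sums to $h(D)$.

> **Test.** Call a nonzero value *popular* if it occurs in at least $L$ rows. Accept if and only if there are at most $d$ popular values and their sum, taking each once, is $h(D)$.

### Proof of Lemma 2

Say that a prime $p$ *isolates* $i\in D$ if no other element of $D$ is congruent to $i$ modulo $p$. Let $M\subseteq D$ be the set of mismatches isolated by at least $L$ primes of $P$. Note that $M$ does not depend on $r$. Consider two events.

**(A)** For every interval with $|D|\le d$, we have $M=D$.

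**(B)** For every interval, $h$ is injective on the family of sets consisting of $\varnothing$, $M$, $D$ and all the classes $D_{p,c}$ with $p\in P$.

**If (A) and (B) hold, every decision is correct.** By (B), two cells have the same value exactly when they have the same class, and only the empty class has value zero. So the popular values correspond one-to-one to the nonempty classes that occur in at least $L$ rows.

By (1), such a class cannot contain two positions. These classes are therefore exactly the singletons $\{i\}$ with $i\in M$. It follows that there are $|M|$ popular values and that their sum is $h(M)$.

By (B) again, $h(M)=h(D)$ if and only if $M=D$. Thus the test accepts if and only if $|M|\le d$ and $M=D$. By (A), this is equivalent to $|D|\le d$.

**Event (A) fails with probability at most $1/(2n)$.** Fix an interval with $|D|\le d$ and a mismatch $i\in D$. By (1), at most $dL$ primes fail to isolate $i$. This is at most one eighth of the pool from which $P$ is drawn.

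If $i\notin M$, then some $3L$ of the $4L$ draws all fail to isolate $i$. Any specified $3L$ draws do so with probability at most $8^{-3L}$, since removing a failing prime only lowers the proportion of failing primes in the pool. Hence

$$\Pr[i\notin M]\le 2^{4L}\,8^{-3L}=2^{-5L}\le n^{-5}.$$

There are at most $n^3$ choices of the interval and $i$, and $n^{-2}\le 1/(2n)$.

**Event (B) fails with probability at most $1/(2n)$.** Fix $P$, which fixes all the sets in (B). Each row has at most $n$ nonempty classes, so each interval's family has at most $4Ln+3\le5n^2$ members.

For distinct $A,A'\subseteq D$, the difference $h(A)-h(A')$ is a polynomial in $r$ of degree at most $n$. It is nonzero, because every $i$ lying in exactly one of the two sets gives a nonzero coefficient. So it vanishes with probability at most $n/(q-1)$. A union bound over intervals and pairs of sets gives

$$n^2\cdot\frac{(5n^2)^2}{2}\cdot\frac{n}{q-1}\le\frac1{2n}.$$

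**Listing the mismatches.** Suppose (B) holds and the test accepts. Then the popular values are the $h(\{i\})$ for $i\in D$, and every cell $(p,c)$ holding $h(\{i\})$ tells us that $i\equiv c\pmod p$. Combine these congruences by Chinese remaindering until the product of the moduli is at least $n$. This happens within $L$ rows, and $i$ is then the least positive solution. All numbers involved are $n^{O(1)}$, so Euclid's algorithm does this in $O(\log^2 n)$ time per mismatch.

**Cost.** Each prime in $P$ is $O(dL\log(8dL))=O(d\log^2 n)$. So the sketch and the table have $O(d\log^3 n)$ entries, each of $O(1)$ words. We keep $r^t$ and $r^{-t}$, and a new symbol changes two entries for each prime, in $O(\log n)$ total time. Sorting the cells by value, and then by row, finds the popular values in $O(d\log^4 n)$ time. This dominates the cost of the test. ∎

## 3. Proof of Theorem 1

Let $K=\lceil4+4/\varepsilon\rceil$.

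> **Algorithm.** Maintain $\sigma_t$. For each $j=0,\dots,L$, keep a queue of the pairs $(u,\sigma_u)$ for the last $K+1$ multiples $u$ of $2^j$ in $[0,t]$, or for all of them if there are fewer. After reading $S_t$, test $(u,t]$ for every stored $u<t$. Remember the longest accepted interval and its mismatches, and output them at the end.

**Cost.** There are $O(KL)$ stored sketches, each of $O(d\log^4 n)$ bits. Each symbol causes at most $L+1$ sketch copies and $O(KL)$ tests, each taking $O(d\log^4 n)$ time. Space and update time are therefore both $O((1+1/\varepsilon)\,d\log^5 n)$.

**Correctness.** By Lemma 2, with probability at least $1-1/n$ all tests are correct. Assume that they are. Every accepted interval is then a $d$-near-palindrome with its mismatches correctly listed. It remains to show that a long enough one is tested.

Let $(a,b]$ be a $d$-near-palindrome of length $\ell=\ell_{\max}$. Let $j\ge0$ be least such that $\ell\le K2^j$; then $j\le L$. Choose $0\le\delta<2^j$ so that $2^j$ divides $a+\delta$. We have $\delta<2\ell/K$: if $j=0$ then $\delta=0$, and otherwise $K2^{j-1}<\ell$ by minimality.

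The trimmed interval $(a+\delta,\,b-\delta]$ thus has length

$$\ell-2\delta>\Big(1-\frac4K\Big)\ell\ge\frac{\ell}{1+\varepsilon}.$$

It has the same centre as $(a,b]$, so its mismatches are among those of $(a,b]$, and it is a $d$-near-palindrome. Its length is at most $K2^j$, so $a+\delta$ is still in queue $j$ at time $b-\delta$. The algorithm tests it at that time and accepts it. ∎

**Remark (additive error).** For $1\le E\le n$, store the sketches at all multiples of $\lfloor E/2\rfloor+1$ instead. The same trimming has $\delta\le E/2$, so the output has length at least $\ell_{\max}-E$. Space in bits and time per symbol are both $O(dn\log^4 n/E)$. This also proves [GSZ, Theorem 1.2], with better bounds.
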